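\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{d_{\mathrm{top}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}

\title{Asymptotic Density of Graphs Excluding\\ Disjoint Topological Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $H$, let $\dt(H)$ be the supremum of the average degrees of graphs containing no subdivision of $H$. A random bipartite construction of \L uczak gives $\dt(K_t)\geq(9/64+o(1))t^2$, and it is a long-standing problem whether this constant is sharp. We prove that it is sharp once a bounded number of disjoint cliques is excluded. That is, there is an absolute constant $l_0$ such that, as $t\to\infty$,
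$$\dt(lK_t)=\left(\tfrac{9}{64}+o(1)\right)lt^2\quad\text{for } l_0\leq l\leq e^{o(t)}.$$
For $l=e^{\omega(t)}$ the constant drops to $1/8$. More generally, we determine $\dt(H)$ asymptotically whenever $H$ has superlogarithmic average degree and can be broken into small pieces by deleting few edges. Random bipartite graphs are asymptotically extremal for all such $H$.
\end{abstract}

\section{Introduction}

A \emph{subdivision} of a graph $H$ is obtained by replacing the edges of $H$ with internally disjoint paths. We write $v(G)$, $e(G)$ and $d(G)=2e(G)/v(G)$ for the order, size and average degree of a graph $G$, and $lH$ for the disjoint union of $l$ copies of $H$. For a graph $H$ with at least one edge, the \emph{topological extremal function} $\dt(H)$ is the supremum of $d(G)$ over non-null graphs $G$ containing no subdivision of $H$.

For ordinary minors, the corresponding function was determined asymptotically by Thomason~\cite{Tho01} for complete graphs, and by Myers and Thomason~\cite{MT} for a wide class of dense graphs. Thomason~\cite{Tho08} and Kapadia, Norin and Qian~\cite{KNQ} studied $lK_t$, where random constructions give way to an explicit one as $l$ grows.

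For subdivisions the leading constants have proved harder to find. Mader~\cite{Mad67} showed that $\dt(K_t)$ is finite. Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS} proved that $\dt(K_t)=O(t^2)$, as conjectured by Mader and by Erd\H{o}s and Hajnal. Complete bipartite graphs give the lower bound $(1/8+o(1))t^2$, and \L uczak (see~\cite{KS,KO}) observed that random bipartite graphs with edge probability $3/4$ do better. The best published bounds that we know of are the following.

\begin{thm}[\L uczak; K\"uhn and Osthus~\cite{KO}]\label{t:known}
$$\left(\tfrac9{64}+o(1)\right)t^2\leq\dt(K_t)\leq\left(\tfrac{10}{23}+o(1)\right)t^2.$$
\end{thm}

K\"uhn and Osthus also proved that $9/64$ is correct if the host graph is bipartite and average degree is replaced by connectivity. Together with a partition theorem of Wang and Wu~\cite{WW}, Theorem~\ref{t:known} gives $\dt(lK_t)\leq(10/23+o(1))lt^2$. Our main result determines the constant for all but finitely many $l$, with no assumption on the host graph.

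\begin{thm}\label{t:main}
There exists an absolute constant $l_0$ such that for $l=l(t)$ and $t\to\infty$ we have
\begin{description}
\item[a)] $\dt(lK_t)=\left(\frac9{64}+o(1)\right)lt^2$ if $l\geq l_0$ and $\log l=o(t)$,
\item[b)] $\dt(lK_t)=\left(\frac18+o(1)\right)lt^2$ if $\log l=\omega(t)$.
\end{description}
The upper bound in a) holds for all $l\geq l_0$.
\end{thm}

We do not settle the case $l=1$. Our $l_0$ comes from the regularity lemma and is very large.

Next we consider general graphs $H$. If $H$ has no isolated vertices then $\dt(H)=O(e(H))$, by results on linked graphs (see Lemmas~\ref{l:mader} and~\ref{l:linked}). Kim, Liu, Tang, Wang, Yang and Yang~\cite{KLTWYY} showed that $\dt(H)\geq e(H)/40$ if $d(H)\geq128\log v(H)$. Asymptotically sharp results were obtained for certain graphs of bounded degree by Haslegrave, Kim and Liu~\cite{HKL}. For graphs of large degree the relevant parameter turns out to be the following. For $p,s\in[0,1]$ let
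$$\beta(H;p,s)=2p\min_{(X,Y)}\Big(s^2e(X)+(1-s)^2e(Y)+(1-p)\big(s^2+(1-s)^2\big)e(X,Y)\Big).$$
Here $(X,Y)$ ranges over partitions of $V(H)$ into two possibly empty sets, and $e(X)$, $e(Y)$, $e(X,Y)$ count the edges inside and between them. Let
$$\beta(H)=\max_{p,s}\beta(H;p,s).$$
We will see that $e(H)/4\leq\beta(H)\leq9e(H)/32$.

We say that $H$ is \emph{$\delta$-separable} if $v(H)\leq\delta e(H)$ and one can delete at most $\delta e(H)$ edges so that every remaining component has at most $\delta e(H)$ edges.

\begin{thm}\label{t:upper}
For every $\eps>0$ there exists $\delta>0$ such that every $\delta$-separable graph $H$ satisfies $\dt(H)\leq(1+\eps)\beta(H)$.
\end{thm}

\begin{thm}\label{t:lower}
For every $\eps>0$ there exists $\delta>0$ such that every graph $H$ with $0<v(H)\log v(H)\leq\delta e(H)$ satisfies $\dt(H)\geq(1-\eps)\beta(H)$.
\end{thm}

\begin{cor}\label{c:formula}
If $H$ is $o(1)$-separable and $d(H)=\omega(\log v(H))$, then $$\dt(H)=(1+o(1))\beta(H).$$
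\end{cor}

Besides disjoint unions, Corollary~\ref{c:formula} covers many connected graphs, such as the $k$-th power of an $n$-cycle for $k=\omega(\log n)$ and $k=o(n)$. A logarithmic degree condition is needed. It is shown in~\cite{KLTWYY} that $\dt(H)=o(e(H))$ for bipartite graphs $H$ with $d(H)\to\infty$ whose components have order $o(\log v(H))$.

As in~\cite{KS,KO}, we find subdivisions by routing paths through a regular partition. Since $H$ consists of many pieces, this is a fractional packing problem, and we pass to its dual. Hendrey, Norin and Wood~\cite{HNW} used fractional packings in a similar way for minors. Our main new ingredient is a sharp inequality for the dual problem, Lemma~\ref{l:key}. To keep $l_0$ independent of the error term, we also prove a stability theorem and show that \L uczak's construction is locally optimal.

Section~\ref{s:networks} sets up the packing problem and solves its dual. Theorem~\ref{t:lower} is proved in Section~\ref{s:lower}. Sections~\ref{s:dense} and~\ref{s:large} deal with host graphs of small and large order, and are combined in Section~\ref{s:upper} to prove Theorem~\ref{t:upper}. In Section~\ref{s:luczak} we study graphs close to \L uczak's example, and in Section~\ref{s:main} we prove Theorem~\ref{t:main}. Open questions are collected in Section~\ref{s:conclude}.

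\section{Networks, layouts and prices}\label{s:networks}

We begin with bounds on $\beta(H)$. Writing $u=s(1-s)$, let
$$g(p,s)=2p\min\big\{s^2,\ (1-s)^2,\ 2u(1-p+u(2p-1))\big\}.$$

\begin{lem}\label{l:beta}
We have $\beta(H)\geq e(H)/4$ and $\beta(H;p,s)\leq g(p,s)e(H)$. Moreover, $g(p,s)\leq9/32$, with equality only at $(3/4,1/2)$. Finally, $\beta(lK_t)=(9/64+o(1))lt^2$ as $t\to\infty$.
\end{lem}

\begin{proof}
We have $\beta(H;1/2,1/2)=e(H)/4$. The three terms of $g$ come from taking $Y=\emptyset$, taking $X=\emptyset$, and putting each vertex in $X$ independently with probability $1-s$. If $p\leq1/2$ then $g\leq1/4$. Otherwise the third term is strictly increasing in $u\leq1/4$, so $g\leq p(3-2p)/4\leq9/32$, with equality only as stated. The last claim follows because $\beta(H;3/4,1/2)=\frac38e(H)-\frac3{16}\max e(X,Y)$.
\end{proof}

A \emph{network} $R$ consists of a finite set $V$ of \emph{nodes}, weights $w_i>0$, and densities $p_{ij}=p_{ji}\in[0,1]$ with $p_{ii}=0$. Nodes $i,j$ are \emph{adjacent} if $p_{ij}>0$, and $N(i)$ is the set of nodes adjacent to $i$. For $X,Y\subseteq V$ let
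$$w(X)=\sum_{i\in X}w_i,\qquad\deg(i,Y)=\sum_{j\in Y}p_{ij}w_j,\qquad e(X,Y)=\sum_{i\in X}w_i\deg(i,Y).$$
The \emph{degree} of $i$ is $\deg(i,V)$, and $d(R)=e(V,V)/w(V)$. We always assume that $d(R)>0$.

A \emph{route} from $i$ to $j$ is a walk $ikj$ or $ikk'j$, in which consecutive nodes are adjacent. Repetitions are allowed, so $ijij$ is a route whenever $i$ and $j$ are adjacent. We call $k$ and $k'$ the \emph{internal} nodes. To \emph{route a demand} between $i$ and $j$ is to distribute a given amount among the routes from $i$ to $j$. The \emph{load} on a node is the total amount on the routes in which it is internal.

A \emph{layout} of a graph $H$ in $R$ consists of a map $\phi:V(H)\to V$ and, for each edge $uv$, a probability distribution on the routes from $\phi(u)$ to $\phi(v)$. Its loads are obtained by routing the demand $1-p_{\phi(u)\phi(v)}$ for each edge $uv$ according to this distribution.

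A \emph{price} is a vector $\ell$ of positive reals indexed by $V$. Given a price, let $L=\sum_iw_i\ell_i$ and $a_i=\sqrt{\ell_i}$. Let $\dist(i,j)$ be the least total price of the internal nodes of a route from $i$ to $j$, or $\infty$ if there is no route. For a map $\phi$ and a probability vector $\mu$ on $V$ let
\begin{align*}
\cost(\phi)&=\sum_{uv\in E(H)}(1-p_{\phi(u)\phi(v)})\dist(\phi(u),\phi(v)),\\
C(\mu)&=\sum_{i,j}\mu_i\mu_j(1-p_{ij})\dist(i,j),
\end{align*}
where $0\cdot\infty=0$. Choosing the values of $\phi$ independently from $\mu$ shows that some $\phi$ satisfies $\cost(\phi)\leq C(\mu)e(H)$.

\begin{lem}\label{l:dual}
Let $0<\eps<1/2$. Suppose that every component of $H$ has at most $h$ edges, where $h\,e(H)\sum_iw_i^{-2}<\eps^2$. Then either $H$ has a layout with load at most $(1-\eps)w_i$ on every node $i$, or there is a price such that $\cost(\phi)>(1-2\eps)L$ for every $\phi$.
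\end{lem}

\begin{proof}
For each component of $H$ take the convex hull of the load vectors of its layouts, and let $P$ be the sum of these polytopes. Suppose that some point of $P$ is at most $(1-2\eps)w$ coordinatewise. Choose layouts of the components independently at random with this expected total load. The load on each node has variance at most $h\,e(H)$, so Chebyshev's inequality gives the first outcome.

Otherwise $P$ can be strictly separated from $\{y:y\leq(1-2\eps)w\}$ by a linear functional. Its coefficients are non-negative, and after a small perturbation they form the required price.
\end{proof}

The next lemma is the weighted form of an argument of Motzkin and Straus~\cite{MS}.

\begin{lem}\label{l:ms}
Let $U$ be a non-zero symmetric non-negative matrix with zero diagonal. The maximum $\lambda$ of $x^TUx$ over probability vectors is attained at a vector $x$ whose support $Q$ satisfies $U_{ij}>0$, $(Ux)_i=\lambda$ and $x_i\leq1/2$ for all distinct $i,j\in Q$.
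\end{lem}

\begin{proof}
Take a maximizer with minimal support. As $\lambda>0$ we have $|Q|\geq2$, and the first order conditions give $(Ux)_i=\lambda$ on $Q$. If $U_{ij}=0$, then moving all the mass of $i$ to $j$ preserves the value, contradicting minimality. Finally, $\lambda\geq2x_i(Ux)_i=2x_i\lambda$.
\end{proof}

We now show that supports of size at least three never give a constant larger than $1/4$. This is the reason why the extremal graphs are bipartite.

\begin{lem}\label{l:clique}
Fix a price and $\lambda>0$. Let $Q$ be a set of at least three pairwise adjacent nodes, and let $x$ be a probability vector on $Q$ such that
$$x_i\leq\frac12\qquad\text{and}\qquad\sum_{j\in Q}\frac{p_{ij}x_j}{a_ia_j}\geq\lambda\qquad\text{for all }i\in Q.$$
Then some probability vector $\mu$ on $Q$ satisfies $\lambda C(\mu)\leq1/4$.
\end{lem}

\begin{proof}
Let $Q=\{1,2,3,\ldots\}$ with $a_1\leq a_2\leq a_3\leq\cdots$. Rescaling the price and $\lambda$, we assume that $a_2=1$. Let
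$$a=a_1,\qquad h=\min\{a_3,\sqrt{1+a^2}\},\qquad\eps=h-1\in[0,1/2].$$
The routes through one of the nodes $1,2,3$ and the route $1212$ show that $\dist(i,j)\leq D_{ij}$ on $Q$, where $D$ is symmetric and
$$D_{12}=h^2,\qquad D_{1j}=1\ \text{ for }j\neq2,\qquad D_{ij}=a^2\ \text{ for }i,j\geq2.$$
Let $c_1=a$, $c_2=1$ and $c_i=h$ for $i\geq3$. For $i\neq j$ we have
\begin{equation}\label{e:product}
c_ic_jD_{ij}\geq\frac{a^2h^2}{c_ic_j}\geq\frac{a^2h^2}{a_ia_j}.
\end{equation}
Let $\sigma=x_1+x_2$ and $\xi=\eps\sigma$, and obtain $z$ from $x$ by adding $\xi$ to $x_3$. Let $y=\sum_{i\geq3}z_i=1-\sigma+\xi$ and $r=\sqrt{1+2\xi}$. By our hypothesis, $\sum_{i,j}z_iz_jp_{ij}/(a_ia_j)\geq\lambda r^2$. Define
\begin{align*}
A&=\frac1{ah}\sum_{i,j}c_ic_jD_{ij}z_iz_j=a\left(\frac{x_1^2+x_2^2}{h}+hy^2+2x_2y\right)+2x_1(hx_2+y),\\
B&=\sum_ic_iz_i=ax_1+x_2+hy,
\end{align*}
and let $\mu_i=c_iz_i/B$. By (\ref{e:product}),
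$$\lambda C(\mu)\leq\frac{(\lambda ah)A-(\lambda ah)^2r^2}{B^2}\leq\frac{A^2}{4r^2B^2}.$$
It remains to prove that $A\leq rB$.

With $h$ and $x$ fixed, $A-rB$ is an affine function of $a$. As $1/h\geq1-\eps$, $h\geq1$ and $r\leq1+\xi=x_1+x_2+y$, its slope is at least
$$(x_2+y)(x_2+y-x_1)-\eps(x_1^2+x_2^2)\geq\frac\xi2-\frac{\eps\sigma}2=0,$$
where we used $x_1,x_2\leq1/2$. Thus it suffices to consider $a=1$. Then $B=1+\xi+\eps y$, and since $x_1x_2\leq\sigma^2/4$,
$$(1+\xi)B-A=\sigma^2+\xi y-\frac{\sigma^2}{h}-2x_1x_2\left(h-\frac1h\right)\geq\xi y-\frac{\xi^2}{2h}.$$
As $1+\xi-r=\xi^2/(1+\xi+r)$, it is enough to show that
$$y-\frac{\xi}{2h}\geq\frac{\xi(1+\xi+\eps y)}{1+\xi+r}.$$
We have $y\geq\xi$, and the left side grows faster in $y$ than the right side. For $y=\xi$ the inequality follows from
$$\frac{1+\xi+\eps\xi}{1+\xi+r}-\frac12=\frac{1+\xi-r+2\eps\xi}{2(1+\xi+r)}\leq\frac{\xi^2/2+2\eps\xi}{4}\leq\frac{5\eps^2}8\leq\frac{\eps}{2h}=\frac12-\frac1{2h}.$$
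This completes the proof.
\end{proof}

\begin{lem}\label{l:key}
For every network $R$, price $\ell$ and graph $H$, some map $\phi:V(H)\to V$ satisfies
$$\cost(\phi)\leq\frac{\beta(H)L}{d(R)}.$$
\end{lem}

\begin{proof}
Rescale the price so that $L=w(V)$, and let $b_i=(1+\ell_i)/2\geq a_i$. Apply Lemma~\ref{l:ms} to $U_{ij}=p_{ij}/(b_ib_j)$. The probability vector $(w_ib_i/L)_{i\in V}$ shows that $\lambda\geq d(R)/L$, so it suffices to find $\phi$ with $\lambda\cost(\phi)\leq\beta(H)$. If $|Q|\geq3$, this follows from Lemmas~\ref{l:clique} and~\ref{l:beta}.

Now let $i,j$ be any adjacent nodes, and let $s=a_j/(a_i+a_j)$. Map the two sides of a partition of $V(H)$ to $i$ and $j$, and use the routes $iji$, $jij$ and $ijij$. Since $4b_ib_j=(a_i+a_j)^2+(1-a_ia_j)^2$, we obtain
\begin{equation}\label{e:edge}
\frac{p_{ij}}{2b_ib_j}\min_\phi\cost(\phi)\leq\frac{(a_i+a_j)^2}{(a_i+a_j)^2+(1-a_ia_j)^2}\,\beta(H;p_{ij},s).
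\end{equation}
If $Q=\{i,j\}$ then $\lambda=p_{ij}/(2b_ib_j)$, and we are done.
\end{proof}

\section{A lower bound on $\dt(H)$}\label{s:lower}

The construction is an unbalanced version of \L uczak's.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $m=e(H)$, let $p,s$ attain $\beta(H)$, and let $h=\beta(H)/(2p)$. Then $m/(8p)\leq h\leq\min\{s,1-s\}^2m$, so $p\geq1/2$ and $1/3\leq s\leq2/3$. Let $N=(1-\eps/2)h$. Let $G$ be the random bipartite graph with edge probability $p$ and sides $A,B$ of sizes $\lfloor N/(1-s)\rfloor$ and $\lfloor N/s\rfloor$. With high probability $d(G)=(1+o(1))2pN\geq(1-\eps)\beta(H)$.

Give each vertex of $A$ the price $(1-s)^2$ and each vertex of $B$ the price $s^2$. The total price is at most $N$. Fix an injection $V(H)\to V(G)$, and let $X,Y$ be the preimages of $A,B$. Let $Z$ be the number of edges of $H$ between $X$ and $Y$ which are mapped to non-edges. In a subdivision with these branch vertices, the internal vertices of the paths have total price at least
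$$s^2e(X)+(1-s)^2e(Y)+(s^2+(1-s)^2)Z.$$
This exceeds $N$ unless $Z\leq(1-p)e(X,Y)-\eps m/16$. By Hoeffding's inequality the latter event has probability at most $\exp(-\eps^2m/128)$. As $v(G)\leq2m\leq v(H)^2$, there are at most $\exp(2\delta m)$ injections. For small $\delta$ the union bound finishes the proof.
\end{proof}

\section{Dense graphs}\label{s:dense}

In this section we turn layouts into subdivisions. We use Szemer\'edi's regularity lemma and the counting lemma in their standard forms (see~\cite{KSim}). The notation $x\ll y$ means that $x$ is sufficiently small in terms of $y$ and of all previously chosen constants. For sets $X,Y$ of vertices of a graph, $e(X,Y)$ counts the adjacent pairs in $X\times Y$.

\begin{lem}\label{l:embed}
For all $0<c,\eps<1/2$ there exist $M$ and $\delta>0$ with the following property. Let $G$ be a graph with $n\geq1/\delta$ vertices and minimum degree at least $cn$, and let $S\subseteq V(G)$. Then there is a network $R$ with at most $M$ nodes, and there are disjoint sets $V_i\subseteq V(G)$ of equal size $w_i=|V_i|$, such that the following hold.
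\begin{enumerate}
\item[(i)] The sets $V_i$ cover all but $\eps n$ vertices, and each is contained in or disjoint from $S$. For all $X,Y\subseteq V(G)$,
$$\Big|e(X,Y)-\sum_{i,j}p_{ij}|X\cap V_i||Y\cap V_j|\Big|\leq\eps n^2.$$
\item[(ii)] Let $v(H)\leq\delta n$ and $e(H)\leq n/c$, and let $F$ be a set of at most $\delta n$ edges of $H$. Suppose that $F=\emptyset$ or $G$ is $cn$-connected. If $H-F$ has a layout with load at most $(1-\eps)w_i$ on every node $i$, then $G$ contains a subdivision of $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta\ll1/M\ll\rho\ll1/K\ll\eta\ll\gamma\ll c,\eps$. As long as some component has a vertex cut of size less than $\gamma n$, delete this cut. Each step increases the number of components, and during the first $2/c$ steps all components have more than $cn/2$ vertices. So the process stops after fewer than $2/c$ steps, with a graph $G_0$ whose components are $\gamma n$-connected. If $G$ is $cn$-connected then $G_0=G$.

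Take a $\rho$-regular partition of $G_0$, with between $1/\rho$ and $M$ clusters $V_i$, which respects $S$ and the components of $G_0$. Let $p_{ij}$ be the density of $(V_i,V_j)$ if $i\neq j$ and this pair is $\rho$-regular with density at least $\gamma$. Otherwise let $p_{ij}=0$. Then (i) holds.

To prove (ii) we first set aside a reservoir. By Menger's theorem, any two vertices in a component of $G_0$ are joined by $\gamma n/2$ internally disjoint paths, each with at most $2/\gamma$ internal vertices. Select each vertex independently with probability $\gamma$. By Chernoff's bound we obtain a set $Z$ with $|Z\cap V_i|\leq2\gamma|V_i|$ for all $i$, which contains the interiors of at least $\gamma^{1+2/\gamma}n/4$ of these paths for every such pair. Thus any $\eta n$ pairs of vertices outside $Z$, each within a component of $G_0$, can be joined greedily by internally disjoint paths through $Z$.

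We will place each $u\in V(H)$ in $V_{\phi(u)}\setminus Z$, where $\phi$ is the map of the layout. The ends of every edge of $H$ then lie in the same component of $G_0$. So it suffices to realize all but $\eta n$ edges of $H$ outside $Z$.

Round down the total probability that the layout gives to each route. This assigns a single route to all but $M^4$ edges of $H-F$ without increasing any load. Split the edges assigned to each route into matchings of size $K$, leaving fewer than $2Kv(H)$ edges over per route. Including $F$, we have discarded at most $\eta n/2$ edges.

Let $\eta'=c\eta/10$. Consider one of the matchings, with a route from $i$ to $j$, and let $q=1-p_{ij}$. If $q\geq\eta'$, give this matching $\lfloor(1+\gamma)qK\rfloor$ private \emph{helpers} at each internal node of its route. Otherwise give it none. The number of helpers and vertices of $H$ at any node $k$ is at most
$$(1+\gamma)(1-\eps)|V_k|+\delta n\leq|V_k\setminus Z|.$$
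Place them in $V_k\setminus Z$ by a uniformly random injection, independently for different $k$.

Fix a matching. Consider its $K$ edges if $p_{ij}>0$, together with all end--helper and helper--helper pairs which are consecutive along its route. These pairs involve at most $6K$ random vertices, and each lies across a regular pair. By the counting lemma and inclusion--exclusion, the joint distribution of their adjacencies is within total variation distance $\eta'$ of the model in which they are independent, with the corresponding densities as probabilities.

In this model, if $q<\eta'$ then the expected number of edges of the matching which are missing from $G$ is at most $\eta'K$. Suppose that $q\geq\eta'$. If the route has one internal node, a \emph{link} is a helper. Otherwise a \emph{link} is an edge of a fixed maximum matching between the two sets of helpers. With probability tending to one as $K\to\infty$, there are at least $(1+2\gamma/3)qK$ links and at most $(1+\gamma/3)qK$ missing edges. (If $p_{ij}=0$ we regard all $K$ edges as missing.) Each link completes a path for each missing edge independently with probability at least $\gamma^2$. So the greedy assignment of links fails with probability at most $K(1-\gamma^2)^{\gamma qK/3}$. Altogether, all $K$ edges are realized with probability at least $1-\eta'$.

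Hence the expected number of unrealized edges in all the matchings is at most $2\eta'e(H)\leq\eta n/2$, as required.
\end{proof}

\section{Large graphs}\label{s:large}

We now show that the host graph may be assumed to have $O(e(H))$ vertices. We need three known tools. The first is a version of a theorem of Mader~\cite{Mad72}.

\begin{lem}\label{l:mader}
If $d(G)\geq d$ and $0<r\leq d/4$, then $G$ has an $r$-connected subgraph of average degree at least $d-2r$.
\end{lem}

\begin{proof}
Take a subgraph $G'$ of least order subject to $v(G')\geq d/2$ and $e(G')>\frac d2(v(G')-r)$. Then $v(G')-1\geq d(G')>d-2r\geq d/2$, so by minimality all degrees in $G'$ exceed $d/2$. If $G'$ were the union of two subgraphs of smaller order sharing at most $r$ vertices, both would have more than $d/2$ vertices. Minimality would then give $e(G')\leq\frac d2(v(G')-r)$, a contradiction.
\end{proof}

Thomas and Wollan~\cite{TW} proved that every $10k$-connected graph is \emph{$k$-linked}, that is, any $k$ disjoint pairs of its vertices can be joined by disjoint paths. Giving each branch vertex one private neighbour for each incident edge, we obtain the following.

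\begin{lem}\label{l:linked}
If $G$ is $10(v(H)+e(H))$-connected, then every injection $V(H)\to V(G)$ extends to a subdivision of $H$ in $G$.
\end{lem}

A minor of $G$ is \emph{$k$-bounded} if it is obtained from a subgraph by contracting disjoint connected sets, called \emph{bags}, of at most $k$ vertices each. The following is a qualitative form of the density increment theorem of Norin, Postle and Song~\cite[Theorem~2.5]{NPS}. (In their notation, take $\ell=4K$, $k=16K\ell$ and $\eps=1/(12k)$.)

\begin{thm}[Norin, Postle and Song~\cite{NPS}]\label{t:nps}
For every positive integer $K$ there is an integer $k$ such that every graph of average degree $d\geq k$ has either a subgraph with at most $kd$ vertices and average degree at least $d/k$, or a $k$-bounded minor of average degree at least $Kd$.
\end{thm}

As in~\cite{NPS}, we use it to extract many small dense subgraphs.

\begin{lem}\label{l:large}
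There exist $C_0\geq1$ and $\delta_0>0$ with the following property. Let $H$ be a graph with $m$ edges and let $F\subseteq E(H)$. Suppose that $v(H)$, $|F|$ and the number of edges in each component of $H-F$ are at most $\delta_0m$. Then every $30|F|$-connected graph $G$ with $v(G)\geq C_0m$ and $d(G)\geq m/5$ contains a subdivision of $H$. (For $F=\emptyset$ no connectivity is required.)
\end{lem}

\begin{proof}
Let $k$ be given by Theorem~\ref{t:nps} for $K=800$, let $N=2000k$, and let $\delta_0\ll1/C_0\ll1/k$. Note that $m\geq1/\delta_0$. A \emph{spot} is an $\frac m{40k}$-connected subgraph of $G$ with at most $km$ vertices. Take a maximal family of at most $N$ disjoint spots, and let $S$ be the set of their vertices.

Suppose first that the family has $N$ members. Assign the components of $H-F$ to these spots so that each spot receives at most $m/(1000k)$ edges. Let $G^+$ be obtained from $G$ by making each of these spots complete. Place the ends of the edges of $F$ at distinct vertices of their spots, and join them in $G$ using Lemma~\ref{l:linked}. Shorten each path, within its own vertex set, to an induced path of $G^+$. It then meets every spot in at most two vertices. Placing the remaining vertices of $H$ at unused vertices of their spots gives a subdivision of $H$ in $G^+$. Its restriction to any spot has at most $m/(1000k)+4\delta_0m\leq m/(400k)$ vertices and edges in total. Applying Lemma~\ref{l:linked} to this restriction inside each spot gives a subdivision of $H$ in $G$.

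Thus we assume that $G-S$ contains no spot. Suppose that $d(G-S)\geq m/10$. Delete edges until the average degree lies in $[m/10,m]$, and apply Theorem~\ref{t:nps}. Its first outcome would give a spot by Lemma~\ref{l:mader}. So, again by Lemma~\ref{l:mader}, $G$ has a $20m$-connected $k$-bounded minor $J$.

For each $u\in V(H)$ in turn, choose an unused bag of $J$, a branch vertex in it, and $\deg_H(u)$ unused bags adjacent to this vertex. This is possible because at most $3m$ bags are ever used, so some vertex of the chosen bag is adjacent to at least $17m/k\geq v(H)$ unused bags. After deleting the bags of the branch vertices, $J$ is still $m$-linked. Linking the other $2m$ chosen bags according to the edges of $H$ gives a subdivision of $H$ in $G$.

Finally, suppose that $d(G-S)<m/10$. As $|S|\leq Nkm$ and $C_0$ is large, at least $mv(G)/40$ edges leave $S$. Choose $Y\subseteq V(G)\setminus S$ with $|Y|=1000Nkm$ and $e(S,Y)\geq m|Y|/40$. From the bipartite graph between $S$ and $Y$, repeatedly delete vertices of $Y$ of degree less than $m/100$ and vertices of $S$ of degree less than $10m$. This removes at most $m|Y|/50$ edges.

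The remaining graph is non-null, has at most $1001Nkm$ vertices, and has minimum degree at least $m/100$. It contains at least $m/100$ vertices of $S$, each of degree at least $10m$. Apply Lemma~\ref{l:embed} to it with $\eps\ll c\ll1/k$. By (i) some node $i$ has degree at least $9m$. Map all of $H$ to $i$, and use the routes $iji$ for $j\in N(i)$ with probabilities proportional to $w_j$. The load on $j$ is at most $w_j/9$, so (ii) gives a subdivision of $H$.
\end{proof}

\section{Proof of Theorem~\ref{t:upper}}\label{s:upper}

We may assume that $\eps\leq1$. Let $m=e(H)$, let $F$ be the set of edges deleted in the definition of separability, and let $d(G)\geq(1+\eps)\beta(H)$. Recall that $\beta(H)\geq m/4$. By Lemma~\ref{l:mader} we may pass to an $(\eps m/16)$-connected subgraph, still denoted by $G$, with $d(G)\geq(1+\eps/2)\beta(H)$. By Lemma~\ref{l:large} we may assume that $m/4<v(G)<C_0m$.

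Apply Lemma~\ref{l:embed} with $c=\eps/(16C_0)$ and with $\eps_1\ll c$ in place of $\eps$. By (i), the network $R$ satisfies
$$(1-2\eps_1)d(R)>\beta(H)\geq\beta(H-F).$$
Its weights are at least $m/(8M)$, so for $\delta$ small enough Lemma~\ref{l:dual} applies to $H-F$ and $\eps_1$. Lemma~\ref{l:key} rules out its second outcome. The first outcome and Lemma~\ref{l:embed}(ii) give a subdivision of $H$ in $G$.\qed

\section{\L uczak networks}\label{s:luczak}

We say that a network is \emph{$\eta$-\L uczak} if its nodes can be partitioned into two \emph{sides} $A,B$ so that
\begin{itemize}
\item $|w(A)-3/8|\leq\eta$ and $|w(B)-3/8|\leq\eta$,
\item $e(A,A)\leq\eta$ and $e(B,B)\leq\eta$,
\item $|e(X,Y)-\frac34w(X)w(Y)|\leq\eta$ for all $X\subseteq A$ and $Y\subseteq B$.
\end{itemize}
Our first lemma is a stability version of Theorem~\ref{t:upper}.

\begin{lem}\label{l:stable}
For every $\eta>0$ there exists $\delta>0$ with the following property. Let $H$ have $m$ edges, at most $\delta m$ vertices, and at most $\delta m$ edges in each component. Let $G$ have minimum degree at least $m/8$, average degree at least $9m/32$, and no subdivision of $H$. Then $G$, viewed as a network with weights $1/m$ and densities in $\{0,1\}$, is $\eta$-\L uczak.
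\end{lem}

\begin{proof}
Let $\delta\ll\eps\ll\zeta\ll\eta$. In this proof $o(1)$ denotes quantities which tend to zero with $\zeta$. By Lemma~\ref{l:large}, $v(G)<C_0m$. Let $R$ be given by Lemma~\ref{l:embed} with $c=1/(8C_0)$. By Lemma~\ref{l:dual} there is a price, normalized so that $L=w(V)$, such that
\begin{equation}\label{e:kappa}
\kappa:=\min_\phi\cost(\phi)/m>(1-2\eps)L/m.
\end{equation}
Let $b_i=(1+\ell_i)/2$, $x_i=w_ib_i/L$ and $U_{ij}=\kappa p_{ij}/(b_ib_j)$. Then $x$ is a probability vector, and
\begin{equation}\label{e:value}
x^TUx=\kappa d(R)/L\geq9/32-\zeta^2.
\end{equation}
By (\ref{e:edge}) and Lemma~\ref{l:beta}, $U_{ij}\leq9/16$. Call a pair $ij$ \emph{heavy} if $(1+\zeta)U_{ij}>9/16$, and \emph{light} otherwise. For a heavy pair, (\ref{e:edge}) and the uniqueness of the maximum of $g$ give $p_{ij}=3/4+o(1)$, $a_i/a_j=1+o(1)$ and $1-a_ia_j=o(a_i+a_j)$. Hence $b_i,b_j=1+o(1)$. In particular, $\kappa=3/4+o(1)$ if a heavy pair exists.

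Obtain $U^+$ from $U$ by multiplying the entries of light pairs by $1+\zeta$, and apply Lemma~\ref{l:ms} to $U^+$. We claim that the maximum $\lambda$ is at most $9/32$. This is clear if $|Q|=2$. Otherwise, Lemma~\ref{l:clique} applies with $\lambda/((1+\zeta)\kappa)$ in place of $\lambda$. As $C(\mu)\geq\kappa$ for every $\mu$, it gives $\lambda\leq(1+\zeta)/4\leq9/32$.

By the claim and (\ref{e:value}), light pairs contribute at most $\zeta$ to $x^TUx$. So the sum of $x_ix_j$ over ordered heavy pairs is at least $1/2-o(1)$. The claim also shows that heavy pairs form no triangle, as the uniform vector on a triangle would give $\lambda\geq3/8-o(1)$. Finally, it gives $x^TUx\leq9/32$, so (\ref{e:kappa}) and (\ref{e:value}) imply $L=(3/4+o(1))m$.

We now use the standard stability argument for triangle-free graphs (see~\cite{Fur}). Let $A$ be a heavy neighbourhood of maximum $x$-weight $\Delta$, and let $B=V\setminus A$. Let $e_{AB}$ and $e_B$ be the sums of $x_ix_j$ over unordered heavy pairs between $A$ and $B$, and inside $B$. There are no heavy pairs inside $A$, so
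$$1/4-o(1)\leq e_{AB}+e_B\leq e_{AB}+2e_B\leq\Delta(1-\Delta).$$
Thus $\Delta=1/2+o(1)$, $e_B=o(1)$ and $e_{AB}=1/4-o(1)$.

The nodes in heavy pairs have total $x$-weight $1-o(1)$ and satisfy $x_i=(1+o(1))w_i/L$. Hence $\sum_i|x_i-w_i/L|=o(1)$. Light pairs contribute at most $\zeta L^2/\kappa$ to $e(V,V)$. It follows that $w(A),w(B)=(3/8+o(1))m$ and
$$\sum_{i,j}|p_{ij}-p^*_{ij}|w_iw_j=o(m^2),$$
where $p^*_{ij}$ is $3/4$ between $A$ and $B$ and zero elsewhere. Lemma~\ref{l:embed}(i) transfers these estimates to $G$.
\end{proof}

The \emph{demands of} a non-negative vector $\mu$ on $V$ are the amounts $\mu_i\mu_j(1-p_{ij})$, one for each ordered pair $(i,j)$, including those with $i=j$. The next lemma says that \L uczak's example is locally optimal. It is essential that its conclusion has no error term.

\begin{lem}\label{l:local}
There exists $\eta>0$ such that every $\eta$-\L uczak network $R$ with $d(R)\geq9/32$ has a probability vector whose demands can be routed with load at most $w_i$ on every node $i$.
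\end{lem}

\begin{proof}
Let $\eta\ll\tau\ll\theta\ll1$. All implicit constants below are absolute.

Repeatedly delete nodes of degree less than $9/64$. Each deletion increases $e(V,V)-\frac9{32}w(V)$, so the network stays non-empty and $d(R)\geq9/32$. The weights $a,b$ of the remaining sides satisfy $a+b\geq9/32$ and $\frac9{32}(a+b)\leq\frac32ab+4\eta$. Therefore $a(3/8-b)+b(3/8-a)\leq6\eta$. As $a,b\leq3/8+\eta$, this gives $a,b=3/8+O(\eta)$.

The \emph{inner} and \emph{cross} degrees of a node are its degrees into its own side and into the other side. The nodes of cross degree less than $1/20$ have inner degree more than $1/20$, so their total weight is $O(\eta)$. Move each of them to the other side. The network is now $O(\eta)$-\L uczak, and all cross degrees are at least $1/25$. We again write $a=w(A)$ and $b=w(B)$.

Let $A_0\subseteq A$ and $B_0\subseteq B$ consist of the nodes of cross degree at least $9/32-2\tau$. By the third condition in the definition, the other nodes have total weight $O(\eta/\tau)$. The same condition gives the following.
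\begin{itemize}
\item[$(*)$] If $Y$ lies in one side and $w(Y)\geq\tau$, then the nodes $i$ of the other side with $\deg(i,Y)<\frac23w(Y)$ have total weight $O(\eta/\tau)$.
\end{itemize}
A probability vector $\alpha$ on $A_0$ is \emph{flat} if $\sum_{i\in A}|\alpha_i-w_i/a|\leq3\theta$, and similarly for a vector $\alpha'$ on $B_0$. For flat $\alpha,\alpha'$ let $p=\sum_{i,j}\alpha_i\alpha'_jp_{ij}$. Note that $p=3/4+O(\theta)$.

\medskip\noindent{\bf Claim.} {\it Let $\alpha,\alpha'$ be flat, let $s,s'\in[0.49,0.51]$, and let $0.9w\leq w'\leq w$. Reduce the demands of $\nu=s\alpha+s'\alpha'$ between $A$ and $B$ by a total of $\sigma\geq0$, keeping them non-negative. If
$$s^2+2(1-p)ss'-\sigma\leq w'(B)\quad\text{and}\quad s'^2+2(1-p)ss'-\sigma\leq w'(A),$$
then all the remaining demands of $\nu$ can be routed with loads at most $w'$.}
\medskip

For $i\in A_0$ and $j\in B_0$, use the routes $ikk'j$ with $k\in N(i)\cap B$ and $k'\in N(j)\cap A$, in proportion to $p_{kk'}w_kw_{k'}$. Both sets have weight at least $0.28$, so the fraction passing through any node $k$ is at most $w_k/(0.74\cdot0.28)<5w_k$. The total demand between the sides is less than $0.14$. Hence the residual capacities $w''$ satisfy $w''\geq w/5$, $w''(B)\geq s^2$ and $w''(A)\geq s'^2$.

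We route the demands inside $A_0$ through common neighbours in $B$. The demands inside $B_0$ are treated symmetrically. Say that $Z\subseteq B$ \emph{blocks} a pair if it contains all common neighbours of the pair in $B$. By the max-flow min-cut theorem, it suffices to show that the demand blocked by any $Z$ is at most $w''(Z)$.

This holds for $Z=B$. The common neighbours in $B$ of any pair have weight at least $0.18$, so we may assume that $w(Z)\geq0.18$ and thus $w''(Z)\geq0.03$. If $w(B\setminus Z)\geq\tau$, then the blocked demand is $O(\theta)$ by $(*)$. Otherwise choose $k\in B\setminus Z$. Its cross degree is at least $1/25$, so $\alpha(N(k))\geq0.1$. Hence the blocked demand is at most $0.99s^2\leq s^2-\tau\leq w''(Z)$. This proves the claim.

We will choose $s$ and $s'$ as follows. Let $a^*,b^*=3/8+O(\tau)$ and $T\in[1-\tau,1]$ satisfy
\begin{equation}\label{e:criterion}
(3-2p)T^2\leq4\sqrt{a^*b^*}.
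\end{equation}
Then there exist $s,s'\in[0.49,0.51]$ with $s+s'=T$ and
\begin{equation}\label{e:split}
s^2+2(1-p)ss'\leq b^*,\qquad s'^2+2(1-p)ss'\leq a^*.
\end{equation}
Indeed, by continuity we can make the ratio of the two left sides equal to $b^*/a^*$, which forces $s-s'=O(\tau)$. By the AM--GM inequality their product is at most $(3-2p)^2T^4/16\leq a^*b^*$.

We consider three cases. Let $\mathbf 1_i$ denote the unit vector at a node $i$.

\medskip\noindent{\it Case 1: some node $z$ has degree at least $9/32-2\tau$ and inner degree at least $\tau$.}

Let $\alpha$ be proportional to $w$ on the nodes of $A_0$ whose common neighbours with $z$ have weight at least $\tau/2$, and zero elsewhere. Define $\alpha'$ on $B_0$ in the same way. By $(*)$ only weight $O(\eta/\tau)$ is omitted, so $\alpha,\alpha'$ are flat and $p=3/4+O(\eta/\tau)$.

Let $\rho=\tau/50$ and $T=1-\rho$. We will use the probability vector $\rho\mathbf 1_z+\nu$. Besides the demands of $\nu$, it has demand $\rho^2$ from $z$ to itself, and at most $1.02\rho(\alpha_j+\alpha'_j)(1-p_{zj})$ between $z$ and each $j$. These upper bounds sum to at most
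$$\rho^2+1.02\rho\,(5/4+O(\tau))\leq1.3\rho.$$
Route these amounts through common neighbours, in proportion to their weights. The residual capacities satisfy $w'\geq0.9w$. For $a^*=w'(A)$ and $b^*=w'(B)$ we have
$$4\sqrt{a^*b^*}\geq\tfrac32-2.6\rho-O(\rho^2+\eta),\qquad(3-2p)T^2=\tfrac32-3\rho+O(\rho^2+\eta/\tau).$$
So (\ref{e:criterion}) holds, and the claim with $\sigma=0$ finishes this case.

In the remaining cases, let $\alpha_0$ and $\alpha_0'$ be the probability vectors proportional to $w$ on $A_0$ and $B_0$.

\medskip\noindent{\it Case 2: $p_{ij}\geq4/5$ for some $i\in A_0$ and $j\in B_0$.}

Let $\alpha=(1-\theta)\alpha_0+\theta\mathbf 1_i$ and $\alpha'=(1-\theta)\alpha'_0+\theta\mathbf 1_j$. These vectors are flat, and $p\geq3/4+\theta^2/20-O(\tau)$. So (\ref{e:criterion}) holds with $T=1$, $a^*=a$ and $b^*=b$, and we apply the claim with $w'=w$ and $\sigma=0$.

\medskip\noindent{\it Case 3: neither of the above holds.}

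All nodes of $A_0\cup B_0$ now have inner degree less than $\tau$, and all other nodes have degree less than $9/32-\tau$. Take $\alpha=\alpha_0$ and $\alpha'=\alpha'_0$. Let $a_0=w(A_0)$ and $b_0=w(B_0)$. By symmetry we assume that $\iota:=e(A_0,A_0)\geq e(B_0,B_0)$. As $pa_0,pb_0\geq9/32-\tau$,
$$e(V,V)\leq2pa_0b_0+2\iota+2\left(\tfrac9{32}-\tau\right)(a-a_0+b-b_0)\leq2pab+2\iota.$$
Since $\iota=O(\eta)$, it follows that
$$\frac{p(3-2p)}4\leq\frac9{32}\leq d(R)\leq p\sqrt{ab}+3\iota\leq p\sqrt{a(b+20\iota)}.$$
Thus (\ref{e:criterion}) holds with $T=1$, $a^*=a$ and $b^*=b+20\iota$. Choose $s,s'$ as in (\ref{e:split}).

We use the edges inside $A_0$ to save capacity in $B$. For $i,k\in A_0$ and $j\in N(k)\cap B_0$, send the amount
$$\frac{20p_{ik}w_iw_kw_j}{w(N(k)\cap B_0)}$$
along $ikj$. The total sent between $i$ and $j$ is $O(\tau w_iw_j)$. This is less than their demand $2\nu_i\nu_j(1-p_{ij})$, because $\nu_i\geq w_i$, $\nu_j\geq w_j$ and $p_{ij}<4/5$. The load on $k$ is at most $20\tau w_k$, and the total amount sent is $\sigma=20\iota$. The residual capacities satisfy $w'(A)=a-\sigma$ and $w'(B)=b$, so by (\ref{e:split}) the claim routes the remaining demands.
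\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Throughout this section $H=lK_t$ and $m=e(H)$. Note that $v(H)=o(m)$ as $t\to\infty$.

\begin{proof}[Proof of Theorem~\ref{t:main} a)]
The lower bound follows from Theorem~\ref{t:lower} and Lemma~\ref{l:beta}.

Let $\eta<1/4$ be as in Lemma~\ref{l:local}, let $\delta$ be given by Lemma~\ref{l:stable} for $\eta/2$, and let $l_0=\lceil1/\delta\rceil$. Fix $\eps>0$, let $t$ be large and let $l\geq l_0$. Suppose that $G$ satisfies $d(G)\geq(9/32+\eps)m$ and contains no subdivision of $H$. Passing to a subgraph of maximum average degree, we assume that $G$ has minimum degree at least $m/8$. By Lemma~\ref{l:stable}, $G$ is $(\eta/2)$-\L uczak, with sides $A$ and $B$.

Apply Lemma~\ref{l:embed} with $c=1/10$, $S=A$, and $\eps_1\ll\eps,\eta$ in place of $\eps$. By (i), replacing the weights of $R$ by $(1-2\eps_1)|V_i|/m$ gives an $\eta$-\L uczak network of average degree at least $9/32$. Let $\mu$ be the probability vector provided by Lemma~\ref{l:local}.

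Map $\lfloor\mu_it\rfloor$ or $\lceil\mu_it\rceil$ vertices of each copy of $K_t$ to the node $i$. Then $\mu_i^2m+O(m/t)$ edges have both ends at $i$, and $2\mu_i\mu_jm+O(m/t)$ edges join distinct nodes $i$ and $j$. Distribute them among routes in the same proportions as the corresponding demands of $\mu$, using $ijij$ if $p_{ij}=1$. The load on $i$ is at most
$$(1-2\eps_1)|V_i|+O(M^2m/t)\leq(1-\eps_1)|V_i|.$$
By Lemma~\ref{l:embed}(ii), $G$ contains a subdivision of $H$, a contradiction.
\end{proof}

For part b) we use a theorem of Nikiforov~\cite{Nik}. For fixed $r\geq2$ and $c>0$ and large $n$, every graph with $n$ vertices and at least $cn^r$ copies of $K_r$ contains a complete $r$-partite graph with parts of size $\lfloor c^r\log n\rfloor$. This allows us to treat dense regular pairs as if they were complete.

\begin{proof}[Proof of Theorem~\ref{t:main} b)]
A subdivision of $K_t$ in a bipartite graph, with $j$ branch vertices on one side, has at least $t+\binom j2+\binom{t-j}2>t^2/4$ vertices. So $K_{a,a}$ with $a=\lfloor lt^2/8\rfloor$ gives the lower bound.

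Now let $d(G)\geq(1/4+\eps)m$ and $n=v(G)$. By Lemma~\ref{l:large} we may assume that $n<C_0m$. Let $\rho\ll\gamma,1/q\ll\eps,1/C_0$, and take a $\rho$-regular partition of $G$ into a bounded number, at least $1/\rho$, of clusters $V_i$. Define $R$ by $w_i=|V_i|$, with $p_{ij}=1$ for $\rho$-regular pairs of density at least $\gamma$, and $p_{ij}=0$ otherwise. Then $d(R)\geq(1/4+\eps/2)m$. Call a layout of $K_t$ \emph{narrow} if its image consists of at most $q$ pairwise adjacent nodes, and for each such node $i$ all edges with both ends at $i$ use a single route $ii^*i$.

Fix a price, and let $b_i$, $Q$ and $\lambda\geq d(R)/L$ be as in the proof of Lemma~\ref{l:key}. Some $\mu$ on $Q$ satisfies $\lambda C(\mu)\leq1/4$. For $|Q|\geq3$ this is Lemma~\ref{l:clique}. For $Q=\{i,j\}$, taking $\mu$ proportional to $(a_i,a_j)$ gives $\lambda C(\mu)\leq4a_i^2a_j^2/(a_i+a_j)^4\leq1/4$.

Here $C(\mu)=\sum_i\mu_i^2\dist(i,i)$. If $\ell^*$ is the second smallest price in $Q$, then $\dist(i,i)\leq\ell^*$ on $Q$, and $\lambda\leq\max_{i\neq j\in Q}1/(b_ib_j)\leq4/\ell^*$. So replacing $\mu$ by the empirical distribution of $q$ independent samples increases $\lambda C(\mu)$ by at most $4/q$ in expectation. It follows that the copies of $K_t$ have narrow layouts of total cost at most
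$$(1/4+4/q)mL/d(R)\leq(1-2\gamma)L.$$
This holds for every price. Hence the proof of Lemma~\ref{l:dual}, restricted to narrow layouts, gives narrow layouts of the $l$ copies with total load at most $(1-\gamma)|V_i|$ on each node $i$.

We embed the copies one at a time, using one vertex for each unit of load. The unused part $V'_i$ of each cluster always has at least $\gamma|V_i|/2$ vertices. Let $I$ be the image of the next layout. For each $i\in I$, set aside the at most $\rho|V_i|$ vertices of $V'_i$ with fewer than $\gamma|V'_{i^*}|/2$ neighbours in $V'_{i^*}$. By the counting lemma, the $|I|$-partite graph between the remaining sets contains $\Omega(n^{|I|})$ copies of $K_{|I|}$. As $\log n=\omega(t)$, Nikiforov's theorem gives subsets $P_i$ of these sets, of size $\lceil4t/\gamma\rceil$, which are pairwise complete to each other.

By averaging, $\Omega(n)$ vertices of $V'_{i^*}$ have at least $t$ neighbours in $P_i$. So some $t$ vertices of $P_i$ have $\Omega(2^{-|P_i|}n)\geq t^2$ common neighbours in $V'_{i^*}$. Choose the branch vertices at $i$ among these $t$ vertices. Join each pair of branch vertices in the same cluster through a new common neighbour. All other pairs are adjacent, so this embeds the next copy.
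\end{proof}

\section{Concluding remarks}\label{s:conclude}

We have shown that random bipartite graphs determine the topological extremal function of a large class of graphs. The principal remaining question is the classical one.

\begin{que}
Does Theorem~\ref{t:main} a) hold with $l_0=1$?
\end{que}

Lemmas~\ref{l:key},~\ref{l:embed} and~\ref{l:local} apply equally well to a single clique. The main obstacle is Lemma~\ref{l:dual}. A single clique cannot be shared among several layouts, so the absence of a good layout need not be certified by one price. One can ask, more generally, whether separability is needed at all.

\begin{que}
Is $\dt(H)=(1+o(1))\beta(H)$ for all graphs $H$ with $d(H)=\omega(\log v(H))$?
\end{que}

Finally, Theorem~\ref{t:main} locates the transition from $9/64$ to $1/8$ at $\log l=\Theta(t)$, but does not describe it.

\begin{que}
For fixed $a>0$ and $l=\lceil e^{at}\rceil$, does $\dt(lK_t)/(lt^2)$ converge? If so, to what limit?
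\end{que}

An answer appears to require sharp bounds on dense bipartite subgraphs of logarithmic order in dense graphs, a problem closely related to bipartite Ramsey numbers.

\end{document}
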